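\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\Gr}{\mathsf G}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Gradient estimates with measurable coefficients:\\ a uniformisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian estimate for the gradient of the heat kernel, and the equivalent Lipschitz estimate for harmonic functions, can be destroyed by a bounded measurable change of coefficients. We show that they can be restored by changing only the reference measure. Let $\LL$ be quasi-isometric to the Laplacian of a manifold with non-negative Ricci curvature, of a Lie group of polynomial growth, or of a covering manifold of polynomial growth, or let $\LL$ be an $A_2$-degenerate elliptic operator on $\R^n$. Then there is an $A_1$ weight $W$ such that $W^{-1}\LL$ satisfies Li-Yau's gradient estimate for the heat kernel, and its Riesz transform is bounded on $L^p$ for all $1<p<\infty$. The harmonic functions are unchanged, and the new distance is quasisymmetric to the old one. On a general doubling Dirichlet space with a Poincar\'e inequality, we give a necessary and sufficient condition for such a weight to exist. Applications include pointwise gradient bounds for the original heat kernel and a description of the range of its Riesz transform.
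\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Two-sided Gaussian bounds for the heat kernel are equivalent to volume doubling together with a scale-invariant Poincar\'e inequality \cite{Gri,SC92,St}. They therefore survive quasi-isometries. The gradient estimate
\[
|\nabla_xh_t(x,y)|\le\frac{C}{\sqrt t\,V(y,\sqrt t)}\exp\Big\{-c\frac{d^2(x,y)}t\Big\} \tag{$GLY_\infty$}
\]
does not. It holds under non-negative Ricci curvature \cite{LY}, on Lie groups of polynomial growth \cite{SC90} and on covering manifolds of polynomial growth \cite{Dun}, but it fails for some uniformly elliptic operators in the plane \cite{Mey}. Coulhon, Jiang, Koskela and Sikora \cite{CJKS} proved that it is equivalent to a Lipschitz estimate for harmonic functions. They emphasised this instability, and asked how regularity can be quantified for equations that degenerate like an $A_2$ weight \cite[Section 7.3]{CJKS}.

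Much is now known about the consequences of gradient bounds; see \cite{ACDH,CDLY} for Riesz transforms and \cite{LYD} for Li-Yau and Bakry-\'Emery inequalities. In these works the gradient bound is a hypothesis. For merely measurable coefficients, the standard general results remain H\"older continuity and $L^{2+\ve}$ estimates for the gradient. Pointwise bounds are usually obtained from continuity of the coefficients, or from periodicity or stationarity \cite{AL,GNO}.

We prove that, for all three families above, the instability lies entirely in the choice of the reference measure.

We use the framework of \cite{CJKS}. Thus $\E$ is a strongly local regular Dirichlet form on $L^2(X,\mu)$, with domain $\D$, energy density $\langle\nabla f,\nabla g\rangle$, generator $-\LL$, semigroup $H_t$ and heat kernel $h_t$. Its intrinsic distance $d$ is complete and induces the topology of $X$. We write $V(x,r)=\mu(B(x,r))$, and $f_B$ is the $\mu$-mean of $f$ on $B$. \emph{Throughout, $X$ is non-compact, and for all balls $B=B(x,r)$,}
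\[
V(x,2r)\le CV(x,r),\tag{$D$}
\]
\[
\fint_B|f-f_B|^2\,d\mu\le Cr^2\fint_B|\nabla f|^2\,d\mu.\tag{$P_2$}
\]
For $2<p\le\infty$, condition $(RH_p)$ requires that every $u$ harmonic in $2B$ satisfy
\[
\Big(\fint_B|\nabla u|^p\,d\mu\Big)^{1/p}\le\frac Cr\fint_{2B}|u|\,d\mu,\tag{$RH_p$}
\]
with the essential supremum if $p=\infty$. Condition $(G_p)$ is $\||\nabla H_t|\|_{p\to p}\le Ct^{-1/2}$, condition $(R_p)$ is the $L^p$-boundedness of $|\nabla\LL^{-1/2}|$, and $(GBE)$ is $|\nabla H_tf|^2\le CH_{ct}(|\nabla f|^2)$.

\begin{defn}
A weight $0<W\in L^1_{\rm loc}$ is in $A_1$ if $W_B\le C\operatorname*{ess\,inf}_BW$ for all balls $B$. It is \emph{admissible} if, in addition, for some $a<2$,
\begin{equation}\label{adm}
W_{B(x,\rho)}\le C(r/\rho)^aW_{B(x,r)},\qquad x\in X,\ 0<\rho\le r.
\end{equation}
The \emph{time change} $X_W$ is $X$ with the same form $\E$, the measure $W\mu$, and the resulting intrinsic distance $d_W$.
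\end{defn}

The operator of $X_W$ is $W^{-1}\LL$, and the length of the gradient in $X_W$ is $W^{-1/2}|\nabla f|$. On a Riemannian manifold $(M,g)$, one passes to the conformal metric $Wg$ with the measure $W\,d{\rm vol}_g$. Our main result is the following.

\begin{thm}\label{main}
Assume that $X$ satisfies $(D)$, $(P_2)$ and one of the following conditions.

(a) There are a Carnot group $\G$ (for instance $\R^m$) and $\theta,L>0$ such that every ball $B$ contains a compact set $E$, with $\mu(E)\ge\theta\mu(B)$, that admits an $L$-bi-Lipschitz embedding into $\G$.

(b) $X$ is bi-Lipschitz homeomorphic, with comparable measures, to a complete manifold of non-negative Ricci curvature or, more generally, to an $RCD(0,N)$ space, $N<\infty$.

(c) $X$ is bi-Lipschitz homeomorphic to a connected Lie group of polynomial growth with a left-invariant sub-Riemannian distance, or to a Galois covering of a compact Riemannian manifold whose deck group has polynomial growth.

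Then there is an admissible weight $W$ such that $X_W$ satisfies $(D)$, $(P_2)$, $(RH_\infty)$, $(GLY_\infty)$, $(G_\infty)$, $(GBE)$, and $(R_p)$ for all $1<p<\infty$. The spaces $X$ and $X_W$ have the same harmonic functions, and $d_W$ is quasisymmetric to $d$.
\end{thm}

Conditions $(D)$ and $(P_2)$ hold on the model spaces in (b) and (c), and persist when the measure and the energy density are replaced by comparable ones. So the theorem applies to every such perturbation of these spaces, with no continuity or smallness assumption.

In terms of the original space, $(RH_\infty)$ for $X_W$ says that one weight controls all harmonic functions at all scales. If $u$ is harmonic in $2B$, and $B$ has radius $r$, then
\[
|\nabla u|\le C\Big(\frac W{W_B}\Big)^{1/2}\,\frac{\osc_{2B}u}{r}\qquad\text{a.e. in }B.\tag{$RH^W_\infty$}
\]
For $-\operatorname{div}A\nabla$ in the plane with $\det A=1$, such a weight is the Jacobian of the isothermal coordinates \cite{AB}. Theorem \ref{main} is a substitute for these coordinates in settings where they do not exist.

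We do not claim that $(D)$ and $(P_2)$ alone are sufficient. Our second theorem says exactly what has to be added. Call $x$ a \emph{$(\Lambda,R)$-regular point} if
\[
\frac1\rho\osc_{B(x,\rho)}u\le\frac\Lambda r\osc_{B(x,r)}u
\]
whenever $0<\rho\le r\le R$ and $u$ is harmonic in $B(x,r)$.

\begin{thm}\label{char}
Assume that $X$ satisfies $(D)$ and $(P_2)$. The following statements are equivalent:

(i) There are $\Lambda,\theta>0$ such that every ball $B$, of radius $R$, contains a measurable set of $(\Lambda,R)$-regular points of measure at least $\theta\mu(B)$.

(ii) $(RH_\infty^W)$ holds for some $W\in A_1$.

(iii) $X_W$ satisfies $(RH_\infty)$ for some admissible $W$.
\end{thm}

\subsection{Applications to heat kernels and Riesz transforms}

The next result concerns the original operator. It shows that its $L^p$ gradient estimates all come from a pointwise estimate.

\begin{cor}\label{cor}
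Assume the conditions of Theorem \ref{char}; they hold in each case of Theorem \ref{main}.

(i) If $W$ is as in Theorem \ref{char}(iii), then for all $t>0$, $y\in X$ and a.e. $x$,
\[
|\nabla_xh_t(x,y)|\le\Big(\frac{W(x)}{W_{B(x,\sqrt t)}}\Big)^{1/2}\frac{C}{\sqrt t\,V(y,\sqrt t)}\exp\Big\{-c\frac{d^2(x,y)}t\Big\}.
\]

(ii) Let $2<p<\infty$. Then $(R_p)$ holds on $X$ if and only if $W$ can be chosen so that $(\fint_BW^{p/2}d\mu)^{2/p}\le CW_B$ for all balls $B$.
\end{cor}

In particular, for such $p$ and any ball $B$ of radius $R$, the estimate $(GLY_\infty)$ holds with constant $C\lambda$, for all $t\le R^2$, when $x\in B$ lies outside a single set of measure $C\lambda^{-p}\mu(B)$. For degenerate equations we obtain the following answer to the question in \cite{CJKS}.

\begin{cor}\label{cor-A2}
Let $w\in A_2(\R^n)$, $d\mu=w\,dx$, and let $A$ be a measurable symmetric matrix with $\langle A(x)\xi,\xi\rangle\sim w(x)|\xi|^2$. There is a weight $W\in A_1(\mu)$ for which $\LL=-w^{-1}\operatorname{div}A\nabla$ satisfies $(RH^W_\infty)$ and Corollary \ref{cor}(i). Moreover, if $F\in L^2(\mu;\R^n)$ and $u$ is the finite-energy solution of $\operatorname{div}A\nabla u=\operatorname{div}AF$, then
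\[
\int|\nabla u|^p\,W^{1-p/2}\,d\mu\le C_p\int|F|^p\,W^{1-p/2}\,d\mu\qquad\text{for every }1<p<\infty.
\]
\end{cor}

To our knowledge these results are new even for uniformly elliptic operators on $\R^3$. The closest earlier work on time changes is that of Kigami \cite{Kig} and Kajino and Murugan \cite{KM}, who use them to reach Gaussian or nearly Gaussian bounds for the heat kernel itself. Deformations of distances by weights go back to David and Semmes \cite{DS90}.

The proof has two parts. First, we pass from Theorem \ref{char}(i) to a weight by Rubio de Francia's algorithm \cite{RdF}. The additional difficulty is the growth condition \eqref{adm}, which the usual algorithm does not provide. Second, we show that any of our operators is homogenised at all but boundedly many scales, at a fixed proportion of the points. This combines a stopping time in the style of \cite{DS93,Che} with the subadditivity of Dirichlet energies, as used in \cite{AS}. Regularity then follows by the compactness method of Avellaneda and Lin \cite{AL}, with harmonic coordinates as in \cite{GNO}.

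\subsection{Plan of the paper}

Section 2 contains the tools and the properties of time changes. In Section 3 we construct the weight and prove Theorem \ref{char} and Corollary \ref{cor}. In Section 4 we obtain regular points from a metric condition. In Section 5 we verify this condition and prove Theorem \ref{main} and Corollary \ref{cor-A2}.

Constants $C,c$ depend only on the data in the hypotheses, and $\sim$ means comparability. A \emph{dyadic} number is an element of $2^{\mathbb Z}$.

\section{Preliminaries and auxiliary tools}

\subsection{Harmonic functions and dyadic cubes}

The following facts are standard; see \cite{BM,St,HK,CJKS}. The space $X$ is proper and geodesic, and $V(x,R)\le C(R/r)^\nu V(x,r)$ for some $\nu$ and all $r\le R$. An $L$-Lipschitz function belongs to $\D_{\rm loc}$ and has $|\nabla f|\le L$. For $f\in W_0^{1,2}(B(x,r))$ we have $\|f\|_2\le Cr\||\nabla f|\|_2$. Harmonic functions are continuous. There is $\gamma\in(0,1)$ such that, if $u$ is harmonic in $2B$ and $B$ has radius $r$, then
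\begin{equation}\label{hol}
\sup_B|u|\le C\fint_{2B}|u|\,d\mu,\qquad \osc_{tB}u\le Ct^\gamma\osc_{2B}u\quad(0<t\le2),
\end{equation}
\begin{equation}\label{cac}
\frac{\osc_Bu}r\le C\Big(\fint_{2B}|\nabla u|^2d\mu\Big)^{1/2},\qquad
\Big(\fint_B|\nabla u|^2d\mu\Big)^{1/2}\le C\,\frac{\osc_{2B}u}r.
\end{equation}

\begin{thm}[\cite{CJKS}]\label{known}
Assume $(D)$ and $(P_2)$.

(i) $(RH_\infty)$, $(GLY_\infty)$, $(G_\infty)$ and $(GBE)$ are equivalent, and they imply $(R_p)$ for all $1<p<\infty$.

(ii) For $2<p<\infty$, $(RH_p)$ and $(R_p)$ are equivalent. They hold for some $p>2$.

(iii) If $(RH_\infty)$ holds and $\LL f=g$ in $2B$, where $B$ has radius $r$, then $\||\nabla f|\|_{L^\infty(B)}\le C(r^{-1}\|f\|_{L^\infty(2B)}+r\|g\|_{L^\infty(2B)})$.
\end{thm}

See Corollary 1.3, Theorem 1.9, Lemma 5.2 and Corollary 3.5 there; the range $p<2$ is due to \cite{CD}.

Put $\A_rf(x)=f_{B(x,r)}$. By $(D)$,
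\begin{equation}\label{fub}
\int g\,\A_rf\,d\mu\le C\int f\,\A_rg\,d\mu\qquad(f,g\ge0).
\end{equation}
If $W\in A_1$, then $W_{B'}\ge cW_B$ whenever $B'$ lies in a fixed dilate of $B$. In particular, $W$ has comparable means on nearby balls of comparable radii.

We use Christ's cubes \cite{Chr}, repeating generations so that every dyadic number $\ell$ has one. The cubes of side $\ell(Q)=\ell$ are open and disjoint, and cover almost all of $X$. Each has diameter less than $\ell$, contains a ball of radius $c\ell$, and lies in one cube of side $2\ell$, its parent. Cubes of different sides are regarded as different. For some $\kappa>0$ and all $0<t\le 2$,
\begin{equation}\label{bdry}
\mu\{x: B(x,t\ell(Q))\text{ meets both }Q\text{ and }X\setminus Q\}\le Ct^\kappa\mu(Q).
\end{equation}
This is Christ's boundary estimate, applied to $Q$ and to its neighbours.

\subsection{Time changes}

\begin{prop}\label{time}
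Let $W$ be admissible and put $\Theta(x,r)=r\,W_{B(x,r)}^{1/2}$. Then $X_W$ is a non-compact Dirichlet metric measure space satisfying $(D)$ and $(P_2)$, with the same harmonic functions as $X$. Moreover
\begin{equation}\label{dist}
d_W(x,y)\sim\Theta(x,d(x,y)),
\end{equation}
$d_W$ is quasisymmetric to $d$, and $X_W$ satisfies $(RH_\infty)$ if and only if $(RH^W_\infty)$ holds.
\end{prop}

\begin{proof}
{\bf Step 1.} {\it A weighted Poincar\'e inequality.} Let $B=B(x,r)$, $f\in W^{1,2}(2B)$, $g=|\nabla f|^2\chi_{2B}$ and $r_j=2^{-j}r$. Telescoping with $(P_2)$ gives
\[
|f-f_{2B}|\le C\sum_{j\ge-2}r_j(\A_{r_j}g)^{1/2}\quad\text{a.e. in }B.
\]
By \eqref{fub} and \eqref{adm}, $\int W\A_{r_j}g\,d\mu\le C2^{ja}W_B\int g\,d\mu$. Since $a<2$, Minkowski's inequality yields
\begin{equation}\label{wp}
\int_B|f-f_{2B}|^2W\,d\mu\le C\Theta(x,r)^2\int_{2B}|\nabla f|^2\,d\mu.
\end{equation}

{\bf Step 2.} {\it The form.} The weight is locally bounded below. Together with \eqref{wp}, this shows that the form norms of $\E$ relative to $\mu$ and to $W\mu$ are equivalent on functions supported in a fixed ball. Using cut-off functions, we see that $(\E,\D\cap C_c(X))$ is closable in $L^2(W\mu)$. Its closure is strongly local and regular, with the same local domain and the same energy measures. Hence the harmonic functions are the same, and the new energy density is $|\nabla f|^2/W$.

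{\bf Step 3.} {\it The distance.} Admissibility gives
\begin{equation}\label{theta}
c\,\frac\rho r\le\frac{\Theta(x,\rho)}{\Theta(x,r)}\le C\Big(\frac\rho r\Big)^{1-a/2},\qquad\rho\le r.
\end{equation}
Let $r=d(x,y)$. If $f\in\D_{\rm loc}$ is continuous and $|\nabla f|^2\le W$, then telescoping gives
\[
|f(x)-f(y)|\le C\sum_{j\ge-1}\big(\Theta(x,2^{-j}r)+\Theta(y,2^{-j}r)\big)\le C\Theta(x,r).
\]
Conversely, $f=cW_{B(x,r)}^{1/2}(r-d(x,\cdot))_+$ satisfies $|\nabla f|^2\le W$, by the $A_1$ condition. This proves \eqref{dist}.

By \eqref{theta}, the two distances are quasisymmetric and have the same topology and the same bounded sets. So $d_W$ is complete, and hence geodesic. For each $x$ and $s$ there is $r$ with $\Theta(x,r)\sim s$, and the $d_W$-ball of centre $x$ and radius $s$ lies between $B(x,cr)$ and $B(x,Cr)$. Thus $W\mu$ is doubling for $d_W$. Inequality \eqref{wp} is $(P_2)$ for $X_W$ with an enlarged ball on the right, and the enlargement can be removed in a geodesic space \cite{HK}.

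Finally, $(RH_\infty^W)$ reads $W^{-1/2}|\nabla u|\le C\osc_{2B}u/\Theta(x,r)$ on $B=B(x,r)$. By the comparison of balls, a covering, and \eqref{hol} in $X_W$, this is equivalent to $(RH_\infty)$ for $X_W$.
\end{proof}

\section{Construction of the weight}

Fix $p\in(2,\infty)$ for which $(RH_p)$ holds, and put
\[
q=p/2>1,\qquad a=2-2\gamma.
\]

\subsection{The amplification of gradients}

For dyadic $r$, let $K_r$ be the least measurable function $K_r\ge1$ such that
\begin{equation}\label{K}
|\nabla u|^2\le K_r\,r^{-2}\big(\osc_{B(z,4r)}u\big)^2\quad\text{a.e. in }B(z,r)
\end{equation}
for every $z$ and every $u$ harmonic in $B(z,4r)$. It exists as an essential supremum of a family of measurable functions.

\begin{lem}\label{Klem}
Let $\rho\le r$ be dyadic.

(i) $\fint_{B(x,r)}K_r^q\,d\mu\le C$ for all $x$.

(ii) $K_r\le C(r/\rho)^aK_\rho$ a.e.

(iii) If $x$ is $(\Lambda,2r)$-regular, then $K_r\le C\Lambda^2K_\rho$ a.e. in $B(x,\rho)$. Also $K_r\le C\Lambda^2$ a.e. on any measurable set of such points.
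\end{lem}

\begin{proof}
(i) Let $B$ be a ball of radius $r/2$. Let $(\phi_j)$ be an orthonormal basis of the space of harmonic functions in $L^2(3B,\mu/\mu(3B))$. By \eqref{hol}, $\sum\phi_j^2\le C$ on $2B$. Put $k_B=r^2\sum|\nabla\phi_j|^2$. Expanding in this basis, we get $r^2|\nabla u|^2\le k_B(\osc_{3B}u)^2$ a.e. in $B$, for $u$ harmonic in $3B$.

Take independent random signs $\epsilon_j$. For finite sums, Jensen's inequality, $(RH_p)$ and Khintchine's inequality give
\[
\fint_B\Big(r^2\sum|\nabla\phi_j|^2\Big)^{q}d\mu\le r^p\,\mathbb E\fint_B\Big|\nabla\sum\epsilon_j\phi_j\Big|^pd\mu\le C\,\mathbb E\fint_{2B}\Big|\sum\epsilon_j\phi_j\Big|^pd\mu\le C.
\]
Hence $\fint_Bk_B^q\,d\mu\le C$. Cover $X$ by such balls $B_i$ with bounded overlap. If $B_i$ meets $B(z,r)$, then $3B_i\subset B(z,4r)$. So $K_r\le1+\sum k_{B_i}\chi_{B_i}$, which proves (i).

(ii) and (iii). We may assume $\rho\le r/2$. Let $u$ be harmonic in $B(z,4r)$ with oscillation at most $r$, and let $B(x,\rho)$ meet $B(z,r)$. Then $B(x,2r)\subset B(z,4r)$, and
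\[
|\nabla u|^2\le K_\rho\,\rho^{-2}\big(\osc_{B(x,4\rho)}u\big)^2\quad\text{a.e. in }B(x,\rho).
\]
This oscillation is at most $Cr(\rho/r)^\gamma$ by \eqref{hol}, and at most $2\Lambda\rho$ if $x$ is regular. In the second case \eqref{cac} also gives $\fint_{B(x,\rho)}|\nabla u|^2d\mu\le C\Lambda^2$, and we can let $\rho\to0$ at Lebesgue points. The minimality of $K_r$ now gives all the claims.
\end{proof}

Assume from now on condition (i) of Theorem \ref{char}. For dyadic $R$ and $f\ge0$ put
\[
K_R^*=\sup_{r\le R}K_r,\qquad T_Rf=\sup_{r\le R}K_r\,\A_rf,
\]
where $r$ is dyadic. The operator $T_R$ is monotone and sublinear.

\begin{lem}\label{max}
For every cube $Q$ we have $\fint_Q(K^*_{\ell(Q)})^q\,d\mu\le C$. Moreover $\|T_Rf\|_q\le C\|f\|_q$, uniformly in $R$.
\end{lem}

\begin{proof}
A $(\Lambda,R)$-regular point is $(t\Lambda,tR)$-regular for $t\ge1$. So every cube $S$ contains a compact set $E_S$ of $(C,2\ell(S))$-regular points with $\mu(E_S)\ge c\mu(S)$. Call the maximal subcubes of $S$ that miss $E_S$ its successors. They cover almost all of $S\setminus E_S$, and their total measure is at most $(1-c)\mu(S)$.

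The parent of a successor $S'$ meets $E_S$. By Lemma \ref{Klem}(ii) and (iii),
\[
K_r\le CK_{\ell(S')}\ \text{ a.e. on }S'\quad\text{if }\ell(S')<r\le\ell(S),
\]
and $K_r\le C$ a.e. on $E_S$ if $r\le\ell(S)$.

Let $\mathcal S$ consist of $Q$ and its iterated successors. Given $y\in Q$ and $r\le\ell(Q)$, apply these bounds to the last $S\in\mathcal S$ with $y\in S$ and $\ell(S)\ge r$. We get $K^*_{\ell(Q)}\le C\sup_{S\in\mathcal S}K_{\ell(S)}\chi_S$ a.e. on $Q$. Lemma \ref{Klem}(i) gives
\[
\int_Q(K^*_{\ell(Q)})^q\,d\mu\le C\sum_{S\in\mathcal S}\mu(S)\le C\mu(Q).
\]

Now let $\Omega_k=\{\mathcal Mf>2^k\}$, where $\mathcal M$ is the uncentred maximal operator. Let $\mathcal S_k$ be the family of maximal cubes of side at most $R$ contained in $\Omega_k$. If $2^k<\A_rf(y)\le2^{k+1}$ and $r\le R$, then $B(y,r)\subset\Omega_k$. So, outside a null set, $y$ belongs to some $S\in\mathcal S_k$ with $\ell(S)\ge r$. Therefore
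\[
\int(T_Rf)^q\,d\mu\le\sum_k2^{(k+1)q}\sum_{S\in\mathcal S_k}\int_S(K^*_{\ell(S)})^q\,d\mu\le C\sum_k2^{kq}\mu(\Omega_k)\le C\|f\|_q^q.\qedhere
\]
\end{proof}

\subsection{A fixed point with controlled growth}

\begin{prop}\label{weight}
Assume condition (i) of Theorem \ref{char}. There are $\eta>0$ and $W\in A_1$ such that
\begin{equation}\label{W1}
\eta\,K_r\,\A_rW\le W\quad\text{a.e., for all dyadic }r,
\end{equation}
\begin{equation}\label{W2}
\Big(\fint_{B(x,\rho)}W^q\,d\mu\Big)^{1/q}\le C(R/\rho)^a\,W_{B(x,R)},\qquad x\in X,\ 0<\rho\le R.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} {\it Morrey norms.} For $x\in X$, dyadic $R$ and $s\in\{0,\nu\}$ define
\[
\|f\|_{x,R,s}=\sup_{y\in X}\ \sup_{\rho\le R}\Big(1+\frac{d(x,y)}R\Big)^{-s}\Big(\frac\rho R\Big)^a\Big(\fint_{B(y,\rho)}|f|^q\,d\mu\Big)^{1/q},
\]
with $\rho$ dyadic. We claim that
\begin{equation}\label{mor}
\|T_Rf\|_{x,R,s}\le C_0\|f\|_{x,R,s},
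\end{equation}
with $C_0$ independent of $x,R,s$. Suppose $\|f\|_{x,R,s}=1$. Fix $B=B(y,\rho)$ and put $M=(1+d(x,y)/R)^s(R/\rho)^a$. On $B$,
\[
T_Rf\le T_\rho(f\chi_{2B})+\sup_{\rho<r\le R}K_r\A_rf.
\]
By Lemma \ref{max}, and by covering $2B$ with balls of radius $\rho$, the first term has $L^q$-mean at most $CM$. In the second term, $\A_rf\le C(\rho/r)^aM$ on $B$. By Lemma \ref{Klem}(ii) this term is at most $CMK_\rho$. Lemma \ref{Klem}(i) now gives \eqref{mor}.

{\bf Step 2.} {\it A weight for scales up to $R_0$.} Put $\eta=1/(2C_0)$ and fix a dyadic $R_0$. Starting from the function $1$, the iterates of $f\mapsto1+\eta T_{R_0}f$ increase. By \eqref{mor} their norms $\|\cdot\|_{x,R_0,0}$ are at most $2$. Their limit satisfies
\begin{equation}\label{fix}
W=1+\eta T_{R_0}W,\qquad\|W\|_{x,R_0,0}\le2.
\end{equation}
Thus \eqref{W1} holds for $r\le R_0$, and in particular $\eta\A_rW\le W$. For $r>R_0$ we have $\A_rW\le C\le CW$. Hence $W\in A_1$. This constant, like all those below, is independent of $R_0$.

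{\bf Step 3.} {\it Large scales are controlled by a single scale.} We claim that
\begin{equation}\label{one}
K_r\,\A_rW\le CK_R\,\A_RW\quad\text{a.e., for dyadic }R<r\le R_0.
\end{equation}
For $r<8R$ this follows from Lemma \ref{Klem}(ii). Let $r\ge8R$, and let $u$ be harmonic in $B(z,4r)$ with oscillation at most $r$. By \eqref{K} and \eqref{W1} at scale $r/2$,
\[
|\nabla u|^2\le4K_{r/2}\le CW/\A_rW(z)\quad\text{a.e. in }B(z,2r).
\]
Let $y\in B(z,r)$. By \eqref{K} at scale $R$ and by \eqref{cac}, we have a.e. in $B(y,R)$
\[
|\nabla u|^2\le CK_R\fint_{B(y,8R)}|\nabla u|^2d\mu\le CK_R\frac{\A_RW(y)}{\A_rW(z)}\le CK_R\frac{\A_RW}{\A_rW}.
\]
The last function is bounded below, since $W\in A_1$. So \eqref{one} follows from the minimality of $K_r$.

{\bf Step 4.} {\it The growth condition.} Let $R\le R_0$ be dyadic. By \eqref{fix}, \eqref{one} and $W\ge1$,
\[
W\le\eta T_RW+CK_R\,\A_RW.
\]
The $A_1$ condition and $(D)$ give $\A_RW(y)\le C(1+d(x,y)/R)^\nu\A_RW(x)$. With Lemma \ref{Klem}(i) and (ii), this implies $\|K_R\A_RW\|_{x,R,\nu}\le C\A_RW(x)$. Hence
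\[
\|W\|_{x,R,\nu}\le\tfrac12\|W\|_{x,R,\nu}+C\A_RW(x).
\]
The left side is finite by \eqref{fix}. So \eqref{W2} holds for dyadic $\rho\le R\le R_0$, and then for all $\rho\le R\le R_0$ by doubling.

{\bf Step 5.} {\it Passage to the limit.} Divide the weight belonging to $R_0$ by its mean on a fixed unit ball. By the $A_1$ condition and \eqref{W2}, the resulting weights are bounded in $L^q$ on each ball as $R_0\to\infty$. A subsequence converges weakly in $L^q_{\rm loc}$ to some $W$, and the means on all balls converge. Inequality \eqref{W1} passes to the limit by Fatou's lemma, and \eqref{W2} by lower semicontinuity. Since $K_r\ge1$ and $W\ne0$, we have $W\in A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
(i)$\Rightarrow$(iii). The weight of Proposition \ref{weight} is admissible. Let $u$ be harmonic in $2B$, where $B$ has radius $s$. Apply \eqref{K} and \eqref{W1} with $z\in B$ and the dyadic $r\in(s/8,s/4]$. This gives $(RH^W_\infty)$, and Proposition \ref{time} applies.

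(iii)$\Rightarrow$(ii) is part of Proposition \ref{time}.

(ii)$\Rightarrow$(i). Let $B$ have radius $R$. Since $\mathcal MW\le CW$ a.e., we have $\mathcal MW(x)\le CW_B$ on at least half of $B$. For such $x$ and $4\rho\le r\le R$, \eqref{cac} and $(RH^W_\infty)$ give
\[
\frac1\rho\osc_{B(x,\rho)}u\le C\Big(\frac{\A_{2\rho}W(x)}{\A_{r/2}W(x)}\Big)^{1/2}\frac1r\osc_{B(x,r)}u\le\frac Cr\osc_{B(x,r)}u,
\]
because $\A_{r/2}W(x)\ge cW_B$. The case $\rho>r/4$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $r=\sqrt t$, $B=B(x,r)$ and $f=h_t(\cdot,y)$. Then $W^{-1}\LL f=-W^{-1}\partial_th_t(\cdot,y)$, and $W^{-1}\le C/W_B$ on $B$. Apply Theorem \ref{known}(iii) in $X_W$, on a ball centred at $x$, of radius comparable to $\Theta(x,r)$, whose double lies in $B$. Almost everywhere near $x$ we get
\[
W^{-1/2}|\nabla f|\le CW_B^{-1/2}\Big(r^{-1}\sup_Bh_t(\cdot,y)+r\sup_B|\partial_th_t(\cdot,y)|\Big).
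\]
The Gaussian bounds for $h_t$ and $t\,\partial_th_t$ \cite{St} finish the proof.

(ii) If $(R_p)$ holds, so does $(RH_p)$. We may then use this $p$ in the construction, and take $\rho=R$ in \eqref{W2}. Conversely, integrate the $p$-th power of $(RH^W_\infty)$. The reverse H\"older inequality for $W$, a covering and \eqref{hol} give $(RH_p)$, and hence $(R_p)$.
\end{proof}

\section{From charts to regular points}

Let $\G$ be a Carnot group with identity $e$, orthonormal left-invariant horizontal fields $Y_1,\dots,Y_m$ and Carnot-Carath\'eodory distance $d_\G$. Let $\xi:\G\to\R^m$ be the homomorphism with $Y_a\xi_b=\delta_{ab}$. If $\G=\R^m$, then $\xi$ is the identity. Integration along a geodesic gives Taylor's formula
\begin{equation}\label{tay}
\Big|\phi(g')-\phi(g)-\sum_aY_a\phi(g)\big(\xi_a(g')-\xi_a(g)\big)\Big|\le Cd_\G(g,g')^2,
\end{equation}
where $C$ is controlled by the second horizontal derivatives of $\phi$.

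\begin{defn}
A map $b:B\to\R^N$ is an \emph{$(L,\ve)$-chart} on $B=B(x,r)$ if there are a Borel map $\pi:B\to\G$ with $\pi(x)=e$, and a linear map $M:\R^N\to\R^m$ with $\|M\|\le L$, such that for all $y,z\in B$
\[
L^{-1}d(y,z)-\ve r\le d_\G(\pi y,\pi z)\le Ld(y,z)+\ve r,\qquad|\xi(\pi y)-M(b(y)-b(x))|\le\ve r.
\]
We say that $X$ satisfies $(CH)$ if there are $\G$, $N$ and $L\ge1$ such that, for every $\ve>0$, there are $\theta,n>0$ with the following property. For each ball $B$, of radius $R$, there are an $L$-Lipschitz map $b:X\to\R^N$ and a measurable $E\subset B$ with $\mu(E)\ge\theta\mu(B)$ such that, for each $x\in E$, the map $b$ is an $(L,\ve)$-chart on $B(x,r)$ for all but at most $n$ dyadic $r\le R$.
\end{defn}

Condition $(CH)$ is unaffected when $d$ and $\mu$ are replaced by comparable ones.

\begin{thm}\label{chart}
If $X$ satisfies $(D)$, $(P_2)$ and $(CH)$, then it satisfies condition (i) of Theorem \ref{char}.
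\end{thm}

For a map $\uu=(u_a)$ write $\Gr(\uu)=(\langle\nabla u_a,\nabla u_b\rangle)_{a,b}$ and $|\nabla\uu|^2=\operatorname{tr}\Gr(\uu)$. For a function $F$ with values in the symmetric matrices, put
\[
\alpha(F;x,r)=\inf_\Sigma\ \sup_\psi\Big|\fint_{B(x,r)}\psi\,(F-\Sigma)\,d\mu\Big|.
\]
Here $\Sigma$ is a constant symmetric matrix, and $\psi$ is an $r^{-1}$-Lipschitz function vanishing outside $B(x,r)$; note that $|\psi|\le2$. Thus $\alpha$ measures weak closeness to a constant.

\subsection{Improvement of oscillation}

\begin{lem}\label{decay}
Given $\G$ and $L\ge1$, there are $\ve,C>0$ and a dyadic $\tau<1$ with the following property. Let $\uu$ be a harmonic $(L,\ve)$-chart on $B=B(x,r)$ such that
\[
\fint_B|\nabla\uu|^2\,d\mu\le L^2,\qquad\alpha(\Gr(\uu);x,r)\le\ve.
\]
Then for every bounded harmonic $v$ on $B$ there is a vector $\zeta$ with
\[
|\zeta|\le\frac Cr\osc_Bv,\qquad\osc_{\tau B}(v-\zeta\cdot\uu)\le\frac\tau2\osc_Bv.
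\]
\end{lem}

\begin{proof}
Consider a sequence of such configurations, in spaces with the same constants in $(D)$ and $(P_2)$, with $\ve_j\to0$. Normalise so that the balls $B_j$ have radius and measure $1$, $v_j(x_j)=0$ and $\osc v_j\le1$. Replace $\uu_j$ by $M_j(\uu_j-\uu_j(x_j))$. Then $\uu_j$ takes values in $\R^m$, and $|\uu_j-\xi\circ\pi_j|\le\ve_j$.

We shall find $C_1$, independent of the sequence, and $\zeta$ with $|\zeta|\le C_1$, such that along a subsequence
\begin{equation}\label{goal}
\limsup_j\ \sup_{\tau B_j}|v_j-\zeta\cdot\uu_j|\le C_1\tau^2\qquad\text{for }\tau\le1/C_1.
\end{equation}
The lemma then follows by contradiction, with a fixed dyadic $\tau<1/(4C_1)$.

{\bf Step 1.} {\it Limits.} Along a subsequence, $(\pi_j)_*(\mu_j|_{B_j})$ converges weakly to a measure $\omega$ on $\G$. By doubling, $e\in\operatorname{supp}\omega$. On $\frac34B_j$, \eqref{hol} gives
\[
|v_j(y)-v_j(z)|\le C(d_\G(\pi_jy,\pi_jz)+\ve_j)^\gamma.
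\]
By inf-convolution and the Arzel\`a-Ascoli theorem, we may assume that $\sup_{\frac34B_j}|v_j-f\circ\pi_j|\to0$ for a continuous $f$ on $\G$, with $|f|\le1$ and $f(e)=0$.

The matrices that almost realise $\alpha$ are bounded. We may assume that they converge to some $\Sigma\ge0$, with $|\Sigma|\le C$. Let $\chi_j$ be $4$-Lipschitz cut-off functions, equal to $1$ on $\frac12B_j$ and to $0$ outside $\frac34B_j$. For continuous $\phi$ on $\G$,
\begin{equation}\label{weak}
\int\chi_j\,(\phi\circ\pi_j)\,(\Gr(\uu_j)-\Sigma)\,d\mu_j\to0.
\end{equation}
Indeed, it suffices to treat Lipschitz $\phi$. Then $\phi\circ\pi_j$ is within $C\ve_j$ of a function with bounded Lipschitz constant, and the definition of $\alpha$ applies.

{\bf Step 2.} {\it Test functions.} Put $\delta_j=\ve_j^{1/2}$. Take a partition of unity $(\psi_i)$ on $\frac34B_j$, with bounded overlap, by $C/\delta_j$-Lipschitz functions supported in balls $B(y_i,2\delta_j)\subset B_j$. For smooth $\phi$ on $\G$, let
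\[
[\phi]_j=\sum_i\psi_iP_i,\qquad P_i=\phi(\pi_jy_i)+\sum_aY_a\phi(\pi_jy_i)\big(u_{j,a}-u_{j,a}(y_i)\big).
\]
By \eqref{tay}, $|P_i-\phi\circ\pi_j|\le C_\phi\delta_j^2$ on the support of $\psi_i$. On $\frac34B_j$ we have $\sum\nabla\psi_i=0$. It follows that $[\phi]_j-\phi\circ\pi_j\to0$ uniformly there, and that for every Sobolev function $w$,
\begin{equation}\label{chain}
\Big|\langle\nabla[\phi]_j,\nabla w\rangle-\sum_a(Y_a\phi\circ\pi_j)\langle\nabla u_{j,a},\nabla w\rangle\Big|\le C_\phi\delta_j(1+|\nabla\uu_j|)|\nabla w|.
\end{equation}

Let $c_0=1/(8L)$ and $U=B_\G(e,c_0)$. If $\phi\in C_c^\infty(U)$, then $[\phi]_j$ is supported in $\frac14B_j$ for large $j$. The functions $v_j$ have bounded energy there. Using the harmonicity of $v_j$, then that of $\uu_j$, and \eqref{chain} twice, we obtain
\begin{align*}
0=\int\langle\nabla[\phi]_j,\nabla v_j\rangle\,d\mu_j&=\sum_a\int[Y_a\phi]_j\langle\nabla u_{j,a},\nabla v_j\rangle\,d\mu_j+o(1)\\
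&=-\sum_a\int v_j\langle\nabla u_{j,a},\nabla[Y_a\phi]_j\rangle\,d\mu_j+o(1)\\
&=-\sum_{a,b}\int v_j\,(Y_bY_a\phi\circ\pi_j)\,\Gr(\uu_j)_{ab}\,d\mu_j+o(1).
\end{align*}
The same holds with $1$ in place of $v_j$. With $\Delta_\Sigma=\sum\Sigma_{ab}Y_aY_b$, \eqref{weak} therefore gives
\begin{equation}\label{lim}
\int\Delta_\Sigma\phi\,d\omega=\int f\,\Delta_\Sigma\phi\,d\omega=0,\qquad\phi\in C_c^\infty(U).
\end{equation}

{\bf Step 3.} {\it The support of $\omega$.} Regard $\mathcal V=\operatorname{ran}\Sigma$ as a space of horizontal fields. It generates a closed Carnot subgroup $\mathbb H$, with first layer $\mathcal V$ and distance $d_{\mathbb H}\ge d_\G$. If $\G=\R^m$, this is simply the subspace $\mathcal V$.

Choose a smooth $\phi$ on $\G$ that is invariant under right translation by $\mathbb H$ and vanishes exactly on $\mathbb H$. Then $\sum\Sigma_{ab}Y_a\phi\,Y_b\phi=0$. By \eqref{chain} and \eqref{weak}, $\int_{\frac12B_j}|\nabla[\phi]_j|^2d\mu_j\to0$. By $(P_2)$, the functions $\phi\circ\pi_j$ approach constants in $L^2(\frac12B_j)$. They are Lipschitz up to an error $C\ve_j$, so by doubling they tend to $\phi(e)=0$ uniformly on $\frac13B_j$.

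Thus all limit points of $\pi_j(\frac13B_j)$ lie in $\mathbb H$, and $\omega|_U$ is carried by $\mathbb H$. Moreover,
\begin{equation}\label{geo}
y_j\in\tau B_j,\quad\tau\le\tfrac13,\quad\pi_jy_j\to g\quad\Longrightarrow\quad d_{\mathbb H}(e,g)\le L\tau.
\end{equation}
Indeed, the images of geodesics from $x_j$ to $y_j$ subconverge to a curve in $\mathbb H$ of $d_\G$-length at most $L\tau$, and such a curve is horizontal in $\mathbb H$. If $\mathcal V=0$, then \eqref{goal} holds with $\zeta=0$. Assume $\mathcal V\ne0$.

{\bf Step 4.} {\it Regularity of $f$.} The operator $\Delta_\Sigma$ is a sub-Laplacian on $\mathbb H$. By \eqref{lim} and H\"ormander's theorem, $\omega$ and $f\omega$ have smooth $\Delta_\Sigma$-harmonic densities $k$ and $k'$ on $U'=B_{\mathbb H}(e,c_0)$. Since $e\in\operatorname{supp}\omega$, Harnack's inequality gives $k>0$. So $f=k'/k$ on $U'$, and $|k'|\le k$.

We need a uniform lower bound for $\Sigma$ on $\mathcal V$. For a unit vector $z\in\mathcal V$, the point $\exp(c_0z/2)$ belongs to $U'\subset\operatorname{supp}\omega$. Hence it is a limit of points of $\pi_j(\frac14B_j)$. By \eqref{cac} and \eqref{weak},
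\[
\frac{c_0}2\le\limsup_j\ \osc_{\frac14B_j}(z\cdot\uu_j)\le C\langle\Sigma z,z\rangle^{1/2}.
\]
Thus $c\le\Sigma\le C$ on $\mathcal V$.

Lift $k$ and $k'$ to the free Carnot group of the same step as $\G$ with $\dim\mathcal V$ generators, so that $\Delta_\Sigma$ lifts to the standard sub-Laplacian. There are only finitely many such groups. Harnack's inequality and the interior estimates on them \cite{VSC} bound the first and second horizontal derivatives of $k'/k$ on a ball $B_{\mathbb H}(e,c)$, with constants independent of the sequence. By \eqref{tay} on $\mathbb H$,
\[
|f(g)-\zeta\cdot\xi(g)|\le Cd_{\mathbb H}(e,g)^2\quad\text{on this ball, with }|\zeta|\le C.
\]
Together with \eqref{geo}, this proves \eqref{goal}.
\end{proof}

\subsection{Harmonic approximation of Lipschitz maps}

We next show that the hypotheses of Lemma \ref{decay} can be met at most scales. We begin with a square function estimate.

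\begin{lem}\label{sq}
For $F\in L^2(X,\mu)$ there are measurable functions $\beta(F;\cdot,r)\ge\alpha(F;\cdot,r)$ with $\sum_r\|\beta(F;\cdot,r)\|_2^2\le C\|F\|_2^2$, the sum being over dyadic $r$.
\end{lem}

\begin{proof}
Write $F=H_{r^2}F+\LL U_r$, where $U_r=\int_0^{r^2}H_sF\,ds$. Take $\Sigma=\A_r(H_{r^2}F)(x)$. Apply $(P_2)$ to the first term and integrate by parts in the second. This gives
\[
\alpha(F;x,r)^2\le C\A_r\big(r^2|\nabla H_{r^2}F|^2+r^{-2}|\nabla U_r|^2\big)(x)=:\beta(F;x,r)^2.
\]
Now use \eqref{fub} and the spectral theorem, since
\[
\sup_{\lambda>0}\sum_r\Big[r^2\lambda e^{-2r^2\lambda}+\frac{(1-e^{-r^2\lambda})^2}{r^2\lambda}\Big]<\infty.\qedhere
\]
\end{proof}

A \emph{run} is a set of consecutive dyadic numbers, possibly infinite.

\begin{lem}\label{corona}
Given $L$ and $N$, there is $L_1$ such that for all $\ve,\theta>0$ there is $n$ with the following property. Let $b:X\to\R^N$ be $L$-Lipschitz, and let $B_0$ be a ball of radius $R$. For all $x\in B_0$ outside a set of measure at most $\theta\mu(B_0)$, the dyadic $r\le R$, with at most $n$ exceptions, split into at most $n$ runs. To each run corresponds a single map $\uu$ which, for every $r$ in the run, is harmonic in $B(x,r)$ and satisfies
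\begin{equation}\label{good}
\osc_{B(x,r)}(\uu-b)\le\ve r,\qquad\fint_{B(x,r)}|\nabla\uu|^2\,d\mu\le L_1^2,\qquad\alpha(\Gr(\uu);x,r)\le\ve.
\end{equation}
\end{lem}

\begin{proof}
Cover almost all of $B_0$ by boundedly many cubes of side in $[R,2R)$, and fix one of them, $Q_0$. Let $\sigma<1$ be a small dyadic number. Constants $C$ do not depend on $\sigma$.

{\bf Step 1.} {\it A stopping time.} For a cube $Q$, let $\uu_Q\in b+W^{1,2}_0(Q)$ be harmonic in $Q$. Put $w_Q=\uu_Q-b$, extended by zero, and $e(Q)=\E(w_Q,w_Q)$. Both $e(Q)$ and $\int_Q|\nabla\uu_Q|^2d\mu$ are at most $C\mu(Q)$.

For a cube $S$, let $\operatorname{next}(S)$ be the family of maximal subcubes $Q$ with
\[
\fint_Q|\nabla(\uu_Q-\uu_S)|^2\,d\mu>\sigma^2.
\]
Let $w=\sum_{Q\in\operatorname{next}(S)}w_Q\in W^{1,2}_0(S)$. By harmonicity, $\E(w_S,w)=-\E(b,w)=\sum e(Q)=\E(w,w)$. Hence
\[
e(S)-\sum_{Q\in\operatorname{next}(S)}e(Q)=\E(w_S-w,w_S-w)\ge\sigma^2\sum_{Q\in\operatorname{next}(S)}\mu(Q).
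\]
Let $\mathcal T$ consist of $Q_0$ and all cubes obtained from it by iterating $\operatorname{next}$. Summing the last inequality, we get
\begin{equation}\label{pack}
\sum_{S\in\mathcal T}\mu(S)\le C\sigma^{-2}\mu(Q_0).
\end{equation}
For a subcube $Q$ of $Q_0$, let $S(Q)$ be its first ancestor in $\mathcal T$, possibly $Q$ itself. Then
\begin{equation}\label{close}
\fint_Q|\nabla(\uu_{S(Q)}-\uu_Q)|^2\,d\mu\le\sigma^2,\qquad\fint_Q|\nabla\uu_{S(Q)}|^2\,d\mu\le C.
\end{equation}

For $S\in\mathcal T$, let $F_S$ be the mean of $\Gr(\uu_S)$ over $Q$ on each $Q\in\operatorname{next}(S)$. Put $F_S=\Gr(\uu_S)$ on the rest of $S$, and $F_S=0$ outside $S$. Then $|F_S|\le C$. This follows from \eqref{close}, applied to the parents of the stopping cubes in the first case, and with Lebesgue differentiation in the second.

{\bf Step 2.} {\it Exceptional radii.} For $x\in Q_0$, call a dyadic $r\le R$ exceptional if there is $S\in\mathcal T$ such that either
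\begin{itemize}
\item $\ell(S)\ge\sigma r$ and $B(x,2r)$ meets both $S$ and $X\setminus S$; or
\item $\beta(F_S;x,r)>\sigma$.
\end{itemize}
Let $n(x)$ be the number of exceptional radii plus the number of cubes of $\mathcal T$ containing $x$. By \eqref{bdry}, $(D)$ and Lemma \ref{sq}, each $S$ contributes at most $C_\sigma\mu(S)$ to $\int n\,d\mu$. So \eqref{pack} gives
\begin{equation}\label{count}
\int_{Q_0}n(x)\,d\mu(x)\le C_\sigma\mu(Q_0).
\end{equation}

{\bf Step 3.} {\it The other radii.} Suppose $r$ is not exceptional, and put $B=B(x,r)$. Let $S=S(x,r)$ be the cube of $\mathcal T$ of least side that contains $x$ and has $\ell(S)\ge\sigma r$. Then $2B\subset S$.

Let $\mathcal Q$ be the family of cubes of side $\sigma r$ that meet $2B$. They lie in $S\cap3B$. For $Q\in\mathcal Q$, the cube $S(Q)$ meets $2B$, and hence contains it. So $S(Q)=S$. Similarly, every cube of $\operatorname{next}(S)$ that meets $2B$ has side less than $\sigma r$.

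Put $w=\sum_{Q\in\mathcal Q}w_Q$. By \eqref{close} and the Poincar\'e inequality for $W_0^{1,2}(Q)$,
\[
\fint_{2B}|\nabla(\uu_S-b-w)|^2d\mu\le C\sigma^2,\qquad\fint_{2B}|w|^2d\mu\le C\sigma^2r^2,\qquad\fint_{2B}|\nabla\uu_S|^2d\mu\le C.
\]
By $(P_2)$, $\fint_{2B}|\uu_S-b-z|\,d\mu\le C\sigma r$ for some constant vector $z$. By \eqref{hol} and \eqref{cac}, $\uu_S-b$ is $\gamma$-H\"older on $\frac32B$ with constant $Cr^{1-\gamma}$. Averaging over balls of radius $tr$, we find
\[
\sup_B|\uu_S-b-z|\le Cr(t^\gamma+\sigma t^{-\nu}),\qquad0<t<1/2.
\]

Finally, a test function $\psi$ in the definition of $\alpha$ oscillates by at most $\sigma$ on each cube of $\operatorname{next}(S)$. Hence
\[
\alpha(\Gr(\uu_S);x,r)\le\alpha(F_S;x,r)+C\sigma\le C\sigma.
\]
So \eqref{good} holds with $\uu=\uu_S$ if $\sigma$ is small enough in terms of $\ve$.

The cube $S(x,r)$ is monotone in $r$. The non-exceptional radii therefore split into at most $n(x)$ runs on which it is constant. Chebyshev's inequality and \eqref{count} complete the proof.
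\end{proof}

\begin{proof}[Proof of Theorem \ref{chart}]
Take $\G,N,L$ from $(CH)$ and $L_1$ from Lemma \ref{corona}. Take $\ve,\tau$ from Lemma \ref{decay}, applied with $\max(L,L_1)$. Given a ball $B_0$ of radius $R$, apply $(CH)$ with $\ve'=\ve/(1+L)$ to get $b$, $E$ and $\theta$. Then apply Lemma \ref{corona} with $\ve'$ and $\theta/2$.

We obtain a subset of $B_0$ of measure at least $\theta\mu(B_0)/2$. At each of its points $x$, all but boundedly many dyadic $r\le R$ split into boundedly many runs. On each run a single $\uu$ satisfies the hypotheses of Lemma \ref{decay}, and $\osc_{B(x,r)}\uu\le Cr$.

Let $r$ belong to such a run, and let $v$ be bounded and harmonic in $B(x,r)$. Put $r_j=\tau^jr$, $B_j=B(x,r_j)$ and $\lambda=r^{-1}\osc_{B_0}v$, where now $B_0=B(x,r)$. As long as $r_j$ stays in the run, Lemma \ref{decay} gives harmonic functions $v_0=v$, $v_{j+1}=v_j-\zeta_j\cdot\uu$, with
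\[
\osc_{B_j}v_j\le2^{-j}\lambda r_j,\qquad|\zeta_j|\le C2^{-j}\lambda.
\]
Hence
\[
\osc_{B_j}v\le\osc_{B_j}v_j+\sum_{i<j}|\zeta_i|\osc_{B_j}\uu\le C\lambda r_j.
\]
So $\rho^{-1}\osc_{B(x,\rho)}v$ increases by at most a fixed factor as $\rho$ decreases through a run. In any single dyadic step it increases by at most a factor $2$. Thus $x$ is $(\Lambda,R)$-regular, with $\Lambda$ independent of $x$ and $R$.
\end{proof}

\section{Examples}

We verify $(CH)$ in the three cases of Theorem \ref{main}. In cases (b) and (c) it is enough to do so on the model spaces.

\subsection{Spaces with big pieces in a Carnot group}

\begin{prop}\label{exa}
Condition (a) of Theorem \ref{main} implies $(CH)$.
\end{prop}

\begin{proof}
Let $\pi_0:E\to\G$ be the embedding given for a ball $B$ of radius $R$, and extend $\xi\circ\pi_0$ to a Lipschitz map $b$ on $X$. Let $P:X\to E$ be a Borel nearest-point map. Suppose that $x\in E$ and $\dist(y,E)\le\ve r$ for all $y\in B(x,r)$. Then $\pi(y)=\pi_0(x)^{-1}\pi_0(Py)$ shows that $b$ is a $(C,C\ve)$-chart on $B(x,r)$.

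If this density condition fails for some $x\in E$ and $r\le R$, then $\A_{2r}\chi_{Z_r}(x)\ge c_\ve$, where
\[
Z_r=\{z\in3B:\ \ve r/2<\dist(z,E)<2r\}.
\]
For dyadic $r$, the sets $Z_r$ have overlap at most $C_\ve$. By \eqref{fub}, $\sum_r\int\A_{2r}\chi_{Z_r}\,d\mu\le C_\ve\mu(B)$. So the number of failures is bounded on half of $E$.
\end{proof}

\subsection{Non-negative Ricci curvature}

We show that $RCD(0,N)$ spaces satisfy (a) with a Euclidean target. The argument is a quantitative form of the usual proof of rectifiability \cite{MN,BPS}; for Ahlfors regular spaces see \cite{HVV}.

A \emph{$(k,\delta)$-splitting map} on a ball $B$ is a harmonic $C_N$-Lipschitz map $\uu:B\to\R^k$ with $\fint_B|\Gr(\uu)-I|\,d\mu\le\delta$. Here $C_N\ge1$ is a suitable fixed constant. We use the following facts; see \cite{CC,Gig,BPS} and the references in \cite{BPS}.
\begin{itemize}
\item Normalised pointed $RCD(0,N)$ spaces form a compact class. Uniformly Lipschitz harmonic maps subconverge to harmonic maps, together with their energy measures.
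\item A global harmonic map with $\Gr(\uu)=I$ is the projection in an isometric splitting $\R^k\times Z$. A line in $Z$ splits off a further factor.
\item Given $\delta$, the unit ball of a space close enough to one that splits off $\R^k$ carries a $(k,\delta)$-splitting map.
\item There are no splitting maps with $k>N$ and $\delta$ small.
\end{itemize}

Call a pair $(x,y)$ \emph{collapsed} if $|\uu(x)-\uu(y)|<d(x,y)/2$.

\begin{lem}\label{split}
For each $\delta'>0$ there are $\delta,c\in(0,1)$ with the following property. Let $(x,y)$ be collapsed, let $r=d(x,y)$, and suppose that $\uu$ is $(k,\delta)$-splitting on $B(x,s)$ for $r\le s\le r/\delta$. Then $B(x,r)$ contains a ball of radius at least $cr$ that carries a $(k+1,\delta')$-splitting map.
\end{lem}

\begin{proof}
Otherwise take counterexamples with $r=1$ and $\delta,c\to0$. They subconverge to a product $\R^k\times Z$, with $\uu$ converging to the projection. Because of the collapsed pair, $Z$ is not a point. Take a point of the open unit ball that lies over an interior point of a geodesic of $Z$. Its tangent cones split off $\R^{k+1}$. So some ball around it, of fixed radius, gives a $(k+1,\delta')$-splitting map in the approximating spaces. This is a contradiction.
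\end{proof}

\begin{prop}\label{exb}
Every $RCD(0,N)$ space satisfies condition (a) of Theorem \ref{main}, with $\G$ Euclidean.
\end{prop}

\begin{proof}
We prove the following by downward induction on $k$. There is $\delta_k>0$ such that every ball carrying a $(k,\delta_k)$-splitting map contains a fixed proportion of its measure that embeds into a fixed Euclidean space with a fixed bi-Lipschitz constant. This is vacuous for $k>N$. For $k=0$ it is the proposition.

Assume it for $k+1$, and take $\delta$ from Lemma \ref{split} with $\delta'=\delta_{k+1}$. Let $\uu$ be $(k,\delta_k)$-splitting on $B$, of radius $R$, and put $B'=\frac\delta{100}B$. Let $G$ be the set of $x\in B'$ such that $\uu$ is $(k,\delta)$-splitting on $B(x,s)$ for all $s\le R/2$. If $\delta_k$ is small, the maximal theorem gives $\mu(G)\ge\mu(B')/2$. For $x\in G$ put
\[
r_x=\sup\{d(x,y):\ y\in B',\ (x,y)\text{ is collapsed}\},\qquad\sup\emptyset=0.
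\]
The map $\uu$ is bi-Lipschitz on $\{r_x=0\}$. If this set has at least half the measure of $G$, we are done.

Otherwise Vitali's lemma gives points $x_i\in G$, with $r_i=r_{x_i}>0$, such that the balls $B(x_i,8C_Nr_i)$ are disjoint and $\sum V(x_i,r_i)\ge c\mu(B)$. By Lemma \ref{split} and the induction hypothesis, there are sets $E_i\subset B(x_i,r_i)$ with $\mu(E_i)\ge cV(x_i,r_i)$ and uniformly bi-Lipschitz Euclidean embeddings $\Phi_i$ of $E_i$. After translation, $\Phi_i$ extends to a uniformly Lipschitz map vanishing outside $B(x_i,2r_i)$.

The map $(\uu,\sum\Phi_i)$ is Lipschitz, and it is bi-Lipschitz on each $E_i$. If $i\ne j$, then $d(x_i,x_j)\ge8C_N\max(r_i,r_j)$, so $(x_i,x_j)$ is not collapsed. For $y\in E_i$ and $z\in E_j$ we get
\[
|\uu(y)-\uu(z)|\ge\tfrac12d(x_i,x_j)-C_N(r_i+r_j)\ge\tfrac14d(x_i,x_j)\ge\tfrac18d(y,z).
\]
So the map is bi-Lipschitz on $\bigcup E_i$. This set can be replaced by a compact subset of half its measure.
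\end{proof}

\subsection{Lie groups and covering manifolds}

\begin{prop}\label{exc}
The model spaces in Theorem \ref{main}(c) satisfy $(CH)$.
\end{prop}

\begin{proof}
We find Lipschitz maps $b_\infty$ and $b_0$ that are $(C,\ve)$-charts on all balls of radius $r\ge R_\ve$ and $r\le r_\ve$ respectively, with fixed target groups $\G_\infty$ and $\G_0$. Then $(CH)$ holds with $b=(b_0,b_\infty)$, $\G=\G_0\times\G_\infty$ and $E=B$.

{\it Large balls.} There is a Borel coarse quasi-isometry $\Phi$ from $X$ to a simply connected nilpotent Lie group $\mathsf N$ with a left-invariant Riemannian metric; see \cite{Br}. Use exponential coordinates to identify $\mathsf N$ with its associated Carnot group $\G_\infty$. Then $\xi$ is a homomorphism for both group laws. By Pansu's theorem \cite{Pan,Br}, for a suitable norm on the first layer, the two distances differ by $o(r)$ on the ball $B_{\mathsf N}(e,r)$ as $r\to\infty$.

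Let $b_\infty$ be a Lipschitz map at bounded distance from the coarsely Lipschitz map $\xi\circ\Phi$. On $B(x,r)$ take $\pi(y)=\Phi(x)^{-1}\Phi(y)$, with the product in $\mathsf N$, and $M=I$. All the errors are $o(r)$, uniformly in $x$.

{\it Small balls.} Choose a smooth map $b_0$ with bounded first and second horizontal derivatives, whose horizontal differential has a uniformly bounded left inverse. On a covering, lift an embedding of the compact quotient. On a group, take a compactly supported map that is an immersion on the closed unit ball, and translate it over a $1$-net. Split the translates into finitely many families with disjoint supports, and use the sum of each family as a block of coordinates.

Let $\G_0$ be the tangent group, which is Euclidean for a covering. Let $\pi$ be normal coordinates at $x$ on a covering, and adapted exponential coordinates at $x$ on a group. Then $\pi$ changes distances on $B(x,r)$ by $o(r)$ as $r\to0$, uniformly in $x$ \cite{Bel}. Also $b_0(y)-b_0(x)=D_x\xi(\pi y)+O(r^2)$, where $D_x$ is the horizontal differential of $b_0$ at $x$. Take for $M$ the left inverse of $D_x$.
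\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{exa}, \ref{exb} and \ref{exc} give $(CH)$. By Theorems \ref{chart} and \ref{char}, there is an admissible $W$ such that $X_W$ satisfies $(RH_\infty)$. The remaining assertions follow from Proposition \ref{time} and from Theorem \ref{known}(i), applied to $X_W$.
\end{proof}

\subsection{Degenerate elliptic equations}

\begin{proof}[Proof of Corollary \ref{cor-A2}]
Conditions $(D)$ and $(P_2)$ hold by \cite{FKS}, and the intrinsic distance is comparable to the Euclidean one. So Theorem \ref{main}(a) applies.

Give vector fields the pointwise norm of $X_W$, namely $(\langle AF,F\rangle/(wW))^{1/2}\sim W^{-1/2}|F|$. The Riesz transform $\mathcal R$ of $X_W$ is an isometry from $L^2(W\mu)$ onto the closure of the gradients. The field $\nabla u$ is the orthogonal projection of $F$ onto this closure, so $\nabla u=\mathcal R\mathcal R^*F$. By $(R_p)$ and $(R_{p'})$ on $X_W$, the operator $\mathcal R\mathcal R^*$ is bounded on vector fields in $L^p(W\mu)$. This is the stated inequality.
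\end{proof}

As an illustration, take $X=\R$ and $A=w=|x|^\beta$ with $0<\beta<1$. One can choose $W=|x|^{-2\beta}$, and $X_W$ is then the Euclidean line. This weight satisfies the reverse H\"older inequality of Corollary \ref{cor}(ii) exactly when $p<(1+\beta)/\beta$. That is the range of $(R_p)$ for this operator; see \cite[Section 7.3]{CJKS}.

\end{document}
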